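\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{qu}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}

\title{\textbf{Milnor Numbers of Complete Intersections under Finite Maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reduced preimage of an analytic germ under a finite map $(\C^n,0)\to(\C^n,0)$ should be at least as singular as the germ itself. For the Milnor number this was known for irreducible hypersurfaces. We prove it for isolated complete intersection singularities of every dimension and codimension, and for all reduced curves. In dimension at least two we determine the case of equality. In dimension at least three, the inequality holds for every finite surjective map between isolated complete intersection singularities. We also prove that the pull-back of a singular foliation of any codimension is singular.
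\end{abstract}

\section{Introduction}

Let $F:(\C^n,0)\to(\C^n,0)$ be a finite holomorphic germ. Let $V$ be a reduced germ in the target, and let $W=F^{-1}(V)$ carry its \emph{reduced} structure. The pull-back problem, which goes back to Ebenfelt and Rothschild \cite{ER} and Lebl \cite[Question 1.1]{Leb}, asks how the singularity of $W$ controls that of $V$. The difficulty is that $F$ may ramify along $W$, and then $W\to V$ need not be flat. We consider the following quantitative form of the problem. We write ICIS for a germ of positive dimension which is a complete intersection and is smooth outside the origin. Its Milnor and Tjurina numbers are denoted by $\mu$ and $\tau$.

\begin{qu}\label{question}
If $V$ and $W$ are ICIS, is $\mu(W)\geq\mu(V)$?
\end{qu}

The first results concern the implication ``$W$ smooth $\Rightarrow$ $V$ smooth''. It was proved for curves, and when the Jacobian of $F$ does not vanish identically on $W$, in \cite{ER,Leb,Den}. Giraldo and Roeder \cite{GiR} proved it for hypersurfaces, and Nowak \cite{Now} for geometric complete intersections. Jelonek \cite[Theorem 2.2]{Jel} answered Question \ref{question} for irreducible hypersurfaces. Jelonek, Jorge Perez and Ara\'ujo dos Santos \cite[Section 4]{JJA} gave a second proof, by traces on Brieskorn modules. Both proofs rely on an identity $g\circ F=h^r$ between the reduced equations, which makes one Milnor fibre a branched cover of the other. No such identity is available in higher codimension, or for plane curves whose branches have different ramification indices. As far as we know, these cases were open. Our first theorem answers the question in full.

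\begin{thm}\label{thmA}
Assume that $V$ and $W=F^{-1}(V)$ are ICIS of dimension $k\geq1$. Then
\[
\tau(W)\geq\tau(V),\qquad \mu(W)-\tau(W)\geq\mu(V)-\tau(V),\qquad\text{hence}\qquad \mu(W)\geq\mu(V).
\]
If $k\geq2$ and $\mu(W)=\mu(V)>0$, then $F|_W:W\to V$ is an isomorphism. For $k=1$, the inequality $\mu(W)\geq\mu(V)$ holds for all reduced curves, complete intersections or not.
\end{thm}

The proof does not use Milnor fibres. We express the invariants by differential forms on the singular germs, and we show that the pull-back of forms is a split injection. Splittings by the trace are a familiar tool, used in related questions in \cite{JJA} and \cite{KT}. In dimension at least three, the ambient map turns out to be unnecessary.

\begin{thm}\label{thmB}
Let $\varphi:W\to V$ be any finite surjective map between ICIS of dimension $k\geq2$. Then
\[
\mu(W)-\tau(W)\geq\mu(V)-\tau(V).
\]
If $k\geq3$, then also $\tau(W)\geq\tau(V)$, and therefore $\mu(W)\geq\mu(V)$.
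\end{thm}

The first inequality is a relative version of the inequality $\mu\geq\tau$ of Greuel \cite{Gr2} and Looijenga--Steenbrink \cite{LS}, and our proof builds on their description of $\mu-\tau$ by differential forms.

Giraldo and Roeder also proved that the pull-back of a singular foliation of codimension one is singular \cite[Theorem B]{GiR}. We remove the restriction on the codimension.

\begin{thm}\label{thmC}
Let $\mathcal F$ be a germ of holomorphic foliation of any codimension on $(\C^n,0)$. The local ring of the singular scheme of $\mathcal F$ is a direct summand, as a module, of that of $F^*\mathcal F$. In particular, if $\mathcal F$ is singular at $0$, then so is $F^*\mathcal F$.
\end{thm}

The equality case of Theorem \ref{thmA} has the following consequence. Applied to cones, it contains the theorem of Cerveau--Lins Neto \cite{CLN} and Beauville \cite{Bea} on smooth totally invariant hypersurfaces of projective space.

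\begin{cor}\label{corinv}
Let $V\subset(\C^n,0)$ be a singular ICIS of dimension at least two and of embedding dimension $n$. Every finite germ $F$ with $F^{-1}(V)=V$ is invertible.
\end{cor}

\section{Bound of the Milnor number}

For a reduced germ $Z$ of pure dimension $k$, we denote by $\Omega_Z^p$ the stalk at $0$ of the sheaf of holomorphic K\"ahler forms, and by $\tO^p_Z$ its quotient by torsion. So $\tO^p_Z$ consists of the restrictions to $Z_{\rm reg}$ of ambient holomorphic forms. All dimensions of modules are dimensions over $\C$.

Let $Z$ be an ICIS defined by $f=(f_1,\dots,f_c)$ in $(\C^n,0)$, with $c=n-k$, and put $Z^*=Z\setminus\{0\}$. The dualizing module $\omega_Z$ is free of rank one, generated by $dy_1\wedge\dots\wedge dy_n/df_1\wedge\dots\wedge df_c$. We have $\tO^k_Z=\cJ_Z\,\omega_Z$, where $\cJ_Z\subset\cO_Z$ is generated by the maximal minors of the Jacobian matrix of $f$. The Tjurina number is the dimension of the cokernel of $df:\cO_Z^n\to\cO_Z^c$, which is $\Ext^1(\Omega^1_Z,\cO_Z)$. By local duality,
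\begin{equation}\label{eqtau}
\tau(Z)=\dim H^{k-1}_{\m}(\Omega^1_Z).
\end{equation}
If $k\geq2$, then $Z$ is normal. In this case $\Omega^{[p]}_Z$ denotes the module of germs at $0$ of holomorphic $p$-forms on $Z^*$, and $\omega_Z=\Omega_Z^{[k]}$.

We first recall two results of Greuel \cite[Lemma 1.8 and Proposition 5.1]{Gr1}.

\begin{prop}\label{propgreuel}
For an ICIS $Z$ of dimension $k$, one has $\operatorname{depth}\Omega^p_Z\geq k-p$ for $0\leq p\leq k$, and $\mu(Z)=\dim\Omega^k_Z/d\Omega^{k-1}_Z$.
\end{prop}

In particular $\Omega^p_Z=\tO^p_Z$ for $p\leq k-1$, and $\Omega^p_Z=\Omega_Z^{[p]}$ for $p\leq k-2$. Moreover, on a small Stein representative,
\begin{equation}\label{eqvanish}
H^q(Z^*,\Omega^p)=0\qquad\text{for } q\geq1 \text{ and } p+q\leq k-2.
\end{equation}
The next two equalities are also known (see \cite{Gr1,Gr2}). We include a proof.

\begin{lm}\label{lmdet}
The torsion of $\Omega^k_Z$ has the same dimension as $\omega_Z/\tO^k_Z$. If $k\geq2$, then $\tau(Z)=\dim\Omega_Z^{[k-1]}/\tO^{k-1}_Z$.
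\end{lm}

\begin{proof}
We may assume that $Z$ is singular. Write $\cO$ and $\Omega^p$ for the ambient modules. The map $f$ is finite on its critical locus and sends it into a proper analytic subset of $\C^c$. So this locus has dimension at most $c-1$, and the maximal minors of $df$ have the largest possible codimension $k+1$. The Eagon--Northcott and Buchsbaum--Rim complexes of $df$ are therefore free resolutions of length $k+1$ \cite[Theorem A2.10]{Eis}. With $\Phi=df_1\wedge\dots\wedge df_c$, they begin with
\[
(\Omega^{k-1})^c\xrightarrow{\ \sum df_i\wedge\ }\Omega^k\xrightarrow{\ \Phi\wedge\ }\Omega^n
\qquad\text{and}\qquad
\Omega^{k-1}\xrightarrow{\ \Phi\wedge\ }\Omega^{n-1}\xrightarrow{\ (df_i\wedge)_i\ }(\Omega^n)^c .
\]
In both cases the resolved module $M$ is Cohen--Macaulay of dimension $c-1$, and $M/(f)M$ has finite length. So the Koszul homology $H_j(f;M)=\Tor_j^{\cO}(M,\cO_Z)$ vanishes for $j\geq2$. Its Euler characteristic is zero, because $c>\dim M$ in the sense of Krull. Thus, after tensoring either complex with $\cO_Z$, the modules $H_0$ and $H_1$ have the same length.

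For the first complex, they are the cokernel and the kernel of $\Omega^k_Z\to\omega_Z$. This proves the first assertion. For the second complex, $H_0$ has dimension $\tau(Z)$ and the module of $1$-cycles is $\Der(\cO_Z)$. If $k\geq2$, contraction with a generator of $\omega_Z$ identifies $\Der(\cO_Z)$ with $\Omega_Z^{[k-1]}$, and the boundaries with $\tO_Z^{k-1}$.
\end{proof}

Assume now that $k\geq2$, and set
\[
A_Z=\frac{\{\theta\in\Omega_Z^{[k-1]}\mid d\theta=0\}}{d\Omega_Z^{[k-2]}},\qquad
B_Z=\frac{\omega_Z}{d\Omega^{[k-1]}_Z}.
\]
For $\eta\in\omega_Z$ and a closed form $\theta\in\Omega_Z^{[k-1]}$, we define
\[
\langle\eta,\theta\rangle=\int_{Z^*}d\chi\wedge\eta\wedge\overline\theta .
\]
Here $\chi$ is smooth on $Z^*$, equal to $1$ near $0$, and supported in a small compact neighbourhood of $0$. By Stokes' theorem, the integral does not depend on $\chi$, and it defines a sesquilinear pairing $B_Z\times A_Z\to\C$.

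The key point for Theorem \ref{thmB} is that this pairing detects $A_Z$. Fix a resolution $\pi:\widetilde Z\to Z$ which is an isomorphism over $Z^*$, and for which $E=\pi^{-1}(0)=\bigcup E_i$ is a simple normal crossing divisor. By a theorem of van Straten and Steenbrink \cite[Corollary 1.4]{SS}, the map
\[
d:\Omega_Z^{[k-1]}/(\pi_*\Omega^{k-1}_{\widetilde Z})_0\longrightarrow\omega_Z/(\pi_*\omega_{\widetilde Z}(E))_0
\]
is injective. In particular, every closed form in $\Omega_Z^{[k-1]}$ extends holomorphically to $\widetilde Z$.

\begin{lm}\label{lmclosed}
For a closed form $\theta\in\Omega_Z^{[k-1]}$, the following are equivalent:
\begin{description}
\item[(i)] $\theta\in d\Omega_Z^{[k-2]}$;
\item[(ii)] $\theta\in\tO_Z^{k-1}$;
\item[(iii)] the extension of $\theta$ to $\widetilde Z$ restricts to zero on every $E_i$;
\item[(iv)] $\langle\eta,\theta\rangle=0$ for all $\eta\in\omega_Z$.
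\end{description}
\end{lm}

\begin{proof}
Since $\Omega_Z^{[k-2]}=\Omega_Z^{k-2}$, (i) implies (ii). Since $\pi$ contracts $E_i$ to a point and $k-1\geq1$, (ii) implies (iii). We have already noted that (i) implies (iv).

Assume (iii). The cohomology of $E$ is computed by the compatible families of smooth forms on the $E_i$ \cite[Section 4]{GS}, so the class of $\theta$ vanishes on $E$. For a small representative, $\widetilde Z$ retracts onto $E$. Hence the class of $\theta$ vanishes in $H^{k-1}(\widetilde Z,\C)$, and so in $H^{k-1}(Z^*,\C)$. Consider the spectral sequence
\[
E_1^{p,q}=H^q(Z^*,\Omega^p)\Longrightarrow H^{p+q}(Z^*,\C).
\]
For $r\geq2$, the differential arriving at $E_r^{k-1,0}$ starts from $E_r^{k-1-r,r-1}$, which is zero by \eqref{eqvanish}. So $E_2^{k-1,0}$ injects into $H^{k-1}(Z^*,\C)$, and (i) follows.

Assume (iv), and fix $i$. The Grauert--Riemenschneider theorem \cite{GRi} gives $R^1\pi_*\omega_{\widetilde Z}=0$. By the exact sequence
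\[
0\to\omega_{\widetilde Z}\to\omega_{\widetilde Z}(E_i)\to\omega_{E_i}\to0,
\]
there is a $k$-form $\eta$ near $E$ with at most a simple pole along $E_i$, no other pole, and residue $\theta|_{E_i}$. It defines an element of $\omega_Z$. As $\overline\theta$ is smooth and closed on $\widetilde Z$, the residue formula gives
\[
0=\langle\eta,\theta\rangle=\pm2\pi\sqrt{-1}\int_{E_i}\theta\wedge\overline\theta .
\]
The form $\theta|_{E_i}$ is holomorphic of top degree, so it is zero. This is (iii).
\end{proof}

We obtain the two formulas that will be compared under finite maps.

\begin{prop}\label{propformulas}
For an ICIS $Z$ of dimension $k\geq2$, the spaces $A_Z$ and $B_Z$ are finite-dimensional, and
\[
\mu(Z)=\dim\omega_Z/d\tO_Z^{k-1},\qquad \mu(Z)-\tau(Z)=\dim B_Z-\dim A_Z .
\]
\end{prop}

\begin{proof}
Let $\theta\in\Omega_Z^{k-1}$ be such that $d\theta$ is a torsion element of $\Omega^k_Z$. By Lemma \ref{lmclosed}, $\theta=d\xi$ on $Z^*$ with $\xi\in\Omega_Z^{k-2}$. This equality holds in the torsion-free module $\Omega_Z^{k-1}$, so $d\theta=0$. Thus the torsion of $\Omega_Z^k$ injects into $\Omega^k_Z/d\Omega_Z^{k-1}$, with quotient $\tO^k_Z/d\tO_Z^{k-1}$. Proposition \ref{propgreuel} and Lemma \ref{lmdet} give
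\[
\mu(Z)=\dim\omega_Z/\tO_Z^k+\dim\tO^k_Z/d\tO_Z^{k-1}=\dim\omega_Z/d\tO_Z^{k-1}.
\]
By the equivalence of (i) and (ii) in Lemma \ref{lmclosed}, the sequence
\[
0\to A_Z\to\Omega_Z^{[k-1]}/\tO_Z^{k-1}\xrightarrow{\ d\ }\omega_Z/d\tO_Z^{k-1}\to B_Z\to0
\]
is exact. Its two middle terms have dimensions $\tau(Z)$ and $\mu(Z)$.
\end{proof}

Let $\varphi$ be a finite surjective holomorphic map of degree $e$ between connected manifolds. The \emph{trace} $\Tr_\varphi\theta$ of a holomorphic form is the sum of its pull-backs by the local inverses of $\varphi$. It extends holomorphically across the branch locus (see \cite{Bar}). The trace is linear over the functions on the target, commutes with $d$, and satisfies $\Tr_\varphi\circ\,\varphi^*=e\cdot\mathrm{id}$.

\begin{proof}[Proof of Theorem \ref{thmB}]
The map $\varphi$ restricts to a finite map of manifolds $W^*\to V^*$. So $\varphi^*$ and $\Tr_\varphi$ act on the complexes $\Omega^{[\bullet]}$, and we have decompositions
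\[
A_W=\varphi^*A_V\oplus A',\qquad B_W=\varphi^*B_V\oplus B',
\]
where $\varphi^*$ is injective and $A'$, $B'$ are the kernels of the trace. Compute the pairing on $W$ with the cut-off function $\chi\circ\varphi$. A change of variables outside the branch locus gives
\[
\langle\varphi^*\eta,\theta\rangle=\langle\eta,\Tr_\varphi\theta\rangle\qquad(\eta\in B_V,\ \theta\in A_W).
\]
Hence $A'$ is orthogonal to $\varphi^*B_V$. By Lemma \ref{lmclosed}, no non-zero element of $A'$ is also orthogonal to $B'$. Therefore $\dim A'\leq\dim B'$, and Proposition \ref{propformulas} yields
\[
(\mu(W)-\tau(W))-(\mu(V)-\tau(V))=\dim B'-\dim A'\geq0 .
\]
If $k\geq3$, then $\Omega^1=\Omega^{[1]}$ on both germs, so $\Omega^1_V$ is a direct summand of the $\cO_V$-module $\Omega^1_W$. Since $\varphi$ is finite, the local cohomology of $\Omega_W^1$ is the same over $\cO_V$ and over $\cO_W$. Now \eqref{eqtau} gives $\tau(W)\geq\tau(V)$.
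\end{proof}

We turn to reduced preimages. For a general finite map, the trace of a K\"ahler form need not be a K\"ahler form. For the quotient $\C^2\to\C^2/\pm1$, the trace of $du\wedge dv$ generates the dualizing module. The next lemma shows that this does not happen for reduced preimages. It is an instance of the compatibility of traces with analytic families of cycles (see \cite{Bar}). Related weighted sums over a fibre appear in \cite{LM}.

Let $V$ be any reduced germ of pure dimension $k$. As $F$ is finite and open, $W=F^{-1}(V)$ has pure dimension $k$, and each irreducible component $W_i$ maps onto a component of $V$. Let $r_i$ be the local degree of $F$ at a general point of $W_i$. Put $N=\deg F$ and $\varphi=F|_W$. For a form $\theta$ on $W$, define on a dense open subset of $V$
\[
\tr\theta=\sum_i r_i\,\Tr_{\varphi|_{W_i}}(\theta|_{W_i}).
\]
The local degrees in a fibre of $F$ add up to $N$, so $\tr\circ\,\varphi^*=N\cdot\mathrm{id}$.

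\begin{lm}\label{keylm}
For every holomorphic $p$-form $\theta$ on $(\C^n,0)$, one has $\tr(\theta|_W)=(\Tr_F\theta)|_V$. In particular $\tr(\tO^p_W)\subset\tO^p_V$.
\end{lm}

\begin{proof}
We may assume $p\leq k<n$. It suffices to check the equality near a general point $y\in V$. Then $V$ is smooth at $y$, and $W\to V$ is a local isomorphism at every point $x$ above $y$. Both sides are sums over these points, so we fix one of them. Let $r$ be the local degree of $F$ at $x$.

Choose coordinates $(u,w)$ at $y$ with $V=\{w=0\}$. There are coordinates $(u,v)$ at $x$ with $W=\{v=0\}$ and $F(u,v)=(u,G(u,v))$. Let $D$ be a small polydisc in the variables $u$. For small $t$, the fibre $Z_t=\{G=t\}$, counted with its multiplicities, is a branched cover of $D$ of degree $r$. In particular $Z_0=r[W]$ as a cycle. For general $t$, the slice $D\times\{t\}$ is not contained in the branch locus of $F$. For such $t$, and for every test form $\psi(u)$ on $D$,
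\[
\int_{D\times\{t\}}\Tr_F\theta\wedge\psi=\int_{Z_t}\theta\wedge\psi ,
\]
where $\Tr_F$ now denotes the trace of the germ of $F$ at $x$. The fibres of an equidimensional holomorphic map between manifolds, counted with multiplicities, vary continuously as currents \cite{King}. Letting $t\to0$, we find
\[
\int_V\Tr_F\theta\wedge\psi=r\int_W\theta\wedge\psi .
\]
As $\psi$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for $k\geq2$]
The germ $W$ is normal, hence irreducible, so $\tr$ is a non-zero multiple of $\Tr_\varphi$. By Lemma \ref{keylm}, $\Tr_\varphi$ sends $\tO^p_W$ into $\tO^p_V$. Thus $\Omega^1_V=\tO^1_V$ is a direct summand of $\Omega_W^1=\tO^1_W$, and \eqref{eqtau} gives $\tau(W)\geq\tau(V)$. The inequality for $\mu-\tau$ is part of Theorem \ref{thmB}.

Assume now that $\mu(W)=\mu(V)>0$. The map
\[
\varphi^*:\omega_V/d\tO_V^{k-1}\longrightarrow\omega_W/d\tO_W^{k-1}
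\]
is injective, because the trace induces a left inverse up to a scalar. By Proposition \ref{propformulas}, it is bijective. Since $d\tO_W^{k-1}\subset\cJ_W\omega_W$, we get
\[
\omega_W=\varphi^*\omega_V+\cJ_W\,\omega_W .
\]
The germ $W$ is singular, so $\cJ_W\subset\m_W$. Hence a generator of $\omega_V$ pulls back to a generator of $\omega_W$. It follows that $W^*\to V^*$ is unramified, and that
\begin{equation}\label{eqgen}
\cO_W=\varphi^*\cO_V+\cJ_W .
\end{equation}
If $k\geq3$, the link of $V$ is simply connected \cite{Ham}. So $\varphi$ has degree one, and it is an isomorphism because $V$ is normal. If $k=2$, let $\rho$ be the dimension of the image of $\cJ_W$ in $\m_W/\m_W^2$.

\emph{Suppose that $\rho\leq1$.} By \eqref{eqgen}, the algebra $\cO_W/\m_V\cO_W$ is generated by one element. By Nakayama's lemma, $\cO_W=\cO_V[x]$ for some $x$. As $\cO_V$ is normal, $\cO_W=\cO_V[X]/(P)$, where $P$ is the minimal polynomial of $x$. The function $P'(x)$ has no zero on $W^*$, so it is a unit. Hence $\varphi$ is \'etale at $0$, and is an isomorphism.

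\emph{Suppose that $\rho\geq2$.} If $W$ has codimension $c$ in a minimal embedding, then $\cJ_W\subset\m_W^c$. So $W$ is a hypersurface whose quadratic part has rank at least two. It is thus of type $A_j$, with $j=\mu(W)$. Write $W=\C^2/H$ with $H$ cyclic of order $j+1$. The map $\C^2\setminus\{0\}\to V^*$ is locally the universal cover. So $V=\C^2/G$ for a finite group $G\supset H$, which we linearize. Since $V$ is Gorenstein, $G\subset SL_2(\C)$.

If $j=1$, then $\mu(V)=1$, so $|G|=2$ and $G=H$. If $j\geq2$, diagonalize $H$ in coordinates $(u,v)$. Then
\[
\cJ_W=(u^{j+1},v^{j+1},u^jv^j)\subset(u,v)^3 .
\]
By \eqref{eqgen}, $uv$ is the initial form of a $G$-invariant function, so it is $G$-invariant. Hence $G$ is diagonal, and $|G|=\mu(V)+1=j+1$. Again $G=H$, and $\varphi$ is an isomorphism.
\end{proof}

\section{The curve case}

For curves, the weights $r_i$ may differ from one branch to another. For instance, take $F(a,x)=(a,x^3-3ax)$ and the cusp $V=\{b^2=4a^3\}$. Then
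\[
(x^3-3ax)^2-4a^3=(x^2-a)^2(x^2-4a).
\]
We therefore work with the weighted trace and with the normalizations.

Let $Z$ be a reduced curve germ with $s$ branches. Let $\overline Z$ be its normalization, and let $\overline\m_Z\subset\cO_{\overline Z}$ be the ideal of functions vanishing at the $s$ points above $0$. Put $\delta(Z)=\dim\cO_{\overline Z}/\cO_Z$. The Milnor number of Buchweitz and Greuel \cite{BG}, which is the usual one for an ICIS, is
\begin{equation}\label{eqmucurve}
\mu(Z)=2\delta(Z)-s+1=\dim\cO_{\overline Z}/\cO_Z+\dim\overline\m_Z/\m_Z .
\end{equation}
If $Z$ is an ICIS, then \eqref{eqtau} and Lemma \ref{lmdet} give $\tau(Z)=\dim\omega_Z/\tO^1_Z$. By duality, $\dim\omega_Z/\Omega^1_{\overline Z}=\delta(Z)$. Moreover $d:\overline\m_Z\to\Omega^1_{\overline Z}$ is bijective. Therefore
\begin{equation}\label{eqtaucurve}
\tau(Z)=\dim\cO_{\overline Z}/\cO_Z+\dim\Omega^1_{\overline Z}/\tO^1_Z,\qquad
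\mu(Z)-\tau(Z)=\dim\tO^1_Z/d\m_Z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA} for $k=1$]
The map $\varphi$ lifts to a finite surjective map $\overline W\to\overline V$ of smooth curve multigerms. So $\tr$ sends $\cO_{\overline W}$, $\overline\m_W$ and $\Omega^1_{\overline W}$ into $\cO_{\overline V}$, $\overline\m_V$ and $\Omega^1_{\overline V}$, and it commutes with $d$. By Lemma \ref{keylm}, it also sends $\cO_W$ and $\tO^1_W$ into $\cO_V$ and $\tO_V^1$. Hence it sends $\m_W$ into $\cO_V\cap\overline\m_V=\m_V$. The pull-back $\varphi^*$ preserves the same modules in the other direction, and $\tr\circ\,\varphi^*=N\cdot\mathrm{id}$. So each of the quotients
\[
\cO_{\overline V}/\cO_V,\qquad\overline\m_V/\m_V,\qquad\Omega^1_{\overline V}/\tO^1_V,\qquad\tO^1_V/d\m_V
\]
injects into the corresponding quotient for $W$. We conclude by \eqref{eqmucurve} for all reduced curves, and by \eqref{eqtaucurve} for ICIS.
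\end{proof}

\section{The foliation case}

A germ of foliation $\mathcal F$ of codimension $q$ is defined by a holomorphic $q$-form $\sigma$ whose zero set has codimension at least two. Its singular scheme is defined by the ideal $I(\sigma)$ of the coefficients of $\sigma$. Write $F^*\sigma=\beta\gamma$, where $\beta$ is the greatest common divisor of the coefficients of $F^*\sigma$. The form $\gamma$ defines $F^*\mathcal F$. The following proof does not use integrability, so it also applies to distributions.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $R=\C\{y\}\subset S=\C\{x\}$ be the local rings of the target and of the source. Let $J$ be the Jacobian determinant of $F$. By the chain rule,
\[
\beta\,I(\gamma)\subset I(\sigma)S .
\]
Each coefficient $a$ of $\sigma$ satisfies $\sigma\wedge dy_K=\pm a\,dy_1\wedge\dots\wedge dy_n$ for some multi-index $K$ of length $n-q$. Pulling back, we get
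\[
\beta\,\gamma\wedge F^*dy_K=\pm J\,a\,dx_1\wedge\dots\wedge dx_n .
\]
The zero set of $I(\sigma)S$ has codimension at least two, because $F$ is finite. So $\beta$ divides $J$. Writing $J=\alpha\beta$, the same equality gives
\[
\alpha\,I(\sigma)\subset I(\gamma).
\]
Define an $R$-linear map $T:S\to R$ by $\Tr_F(b\,dx_1\wedge\dots\wedge dx_n)=T(b)\,dy_1\wedge\dots\wedge dy_n$. Then $T(J)=N$. The two inclusions show that the $R$-linear maps
\[
R/I(\sigma)\xrightarrow{\ a\,\mapsto\,\alpha a\ }S/I(\gamma)\xrightarrow{\ b\,\mapsto\,T(\beta b)\ }R/I(\sigma)
\]
are well defined. Their composite is multiplication by $N$.
\end{proof}

\section{Conclusion}

We end with some consequences, and with examples showing the limits of the theorems.

\begin{proof}[Proof of Corollary \ref{corinv}]
Here $W=V$, so $F|_V$ is an isomorphism by Theorem \ref{thmA}. The Zariski tangent space of $V$ is $\C^n$. Hence the differential of $F$ at $0$ is invertible.
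\end{proof}

For hypersurfaces with $g\circ F=h^r$, a factor $\deg F$ in the inequality is obtained in \cite[Corollary 4.3]{JJA} when $r=1$. It is not established there for $r>1$ \cite[Remark 4.4]{JJA}. For $n\geq3$, the second case does not occur.

\begin{cor}
Let $n\geq3$. Let $V$ and $W=F^{-1}(V)$ be hypersurfaces with isolated singularities, with $V$ singular. Then $F$ is unramified at the general point of $W$, and $\mu(W)\geq(\deg F)\,\mu(V)$.
\end{cor}

\begin{proof}
The germ $W$ is irreducible. So we can choose reduced equations $g$ of $V$ and $h$ of $W$ with $g\circ F=h^r$. If $r\geq2$, then $(F,h)$ maps $(\C^n,0)$ finitely onto $\{z^r=g(y)\}$. This is a singular ICIS of dimension $n\geq3$, which contradicts Theorem \ref{thmB}. So $r=1$. As in \cite{JJA}, the Jacobian ideal of $h$ is then contained in the pull-back of that of $g$. The latter has colength $(\deg F)\,\mu(V)$ by flatness.
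\end{proof}

\begin{cor}
Let $W\to V$ be a finite surjective map between ICIS of dimension at least two. If $W$ is quasi-homogeneous, then so is $V$.
\end{cor}

\begin{proof}
An ICIS satisfies $\mu\geq\tau$ \cite{LS}, with equality if and only if it is quasi-homogeneous \cite{Gr2,Vos}. Apply Theorem \ref{thmB}.
\end{proof}

Theorem \ref{thmC} also gives an inequality of Milnor numbers. For a foliation by curves with an isolated singularity, the Milnor number is the length of the singular scheme.

\begin{cor}
If a foliation by curves $\mathcal F$ and its pull-back have isolated singularities, then $\mu(F^*\mathcal F)\geq\mu(\mathcal F)$.\qed
\end{cor}

Table \ref{tab} lists the invariants that are monotone for a finite map $W\to V$ of ICIS.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Dimension & $k=1$ & $k=2$ & $k\geq3$\\
\hline
Reduced preimage & $\mu,\ \tau,\ \mu-\tau$ & $\mu,\ \tau,\ \mu-\tau$ & $\mu,\ \tau,\ \mu-\tau$\\
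\hline
Arbitrary finite surjective map & none & $\mu-\tau$ & $\mu,\ \tau,\ \mu-\tau$\\
\hline
\end{tabular}
\caption{}\label{tab}
\end{table}

The missing entries are false. For $k=1$, take the normalization of a plane branch which is not quasi-homogeneous. For $k=2$, take $\C^2\to\C^2/\pm1$.

The equality statement of Theorem \ref{thmA} fails for curves, as shown by the node $\{xy=0\}$ and $F=(x^a,y^b)$. It also fails for arbitrary finite maps: raising the coordinates to the $a$-th power maps the threefold $\{xy=zw\}$ finitely onto itself. In particular, no factor $\deg\varphi$ can be inserted in Theorem \ref{thmB}.

Our arguments compare modules that split off under the trace. They do not give the corresponding inequality for multiplicities, nor the conjecture of \cite{JJA} on the L\^e numbers of non-isolated hypersurface singularities.

\end{document}
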